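# A two-channel explanation of the anomalous thermal activation of the electron glass dynamics in a-InO$_x$ and granular aluminum

Claude

*Autonomous unpublished manuscript*

**Abstract**:

In amorphous indium oxide (a-InO$_x$) and granular Al, the effective activation energy $E_a$ of memory dip erasure grows roughly as $T^2$. This law has been left unexplained, and ordinary barrier distributions appeared unable to produce it. We show that they do produce it if tunneling and activation are treated as parallel channels. The resulting model is solvable for any thermal history and has one new material parameter, a temperature $T_*$. After an instantaneous quench $E_a=L\,T_{build}T_{erase}/(T_*+T_{erase})$, where $L\approx40$ is the logarithm of the building time in microscopic units. A cooling time of a minute or two extends the quadratic regime beyond $T_*$ and makes $E_a$ depend mostly on $T_{erase}$, as observed. With $T_*=20$ K and representative protocol times, the model follows the a-InO$_x$ law from 4 to 40 K within 25%, with its exponent 1.8. It also gives the halving of the dip by a short temperature excursion. It underestimates the exponent reported for granular Al up to 60 K. We also derive a sharp upper bound on $E_a$ for arbitrary barrier distributions, and propose direct tests.

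## 1. Introduction

Localized electrons with poorly screened interactions are expected to form a glass [1]. In several disordered insulators, holding the gate voltage fixed for a time $t_{build}$ imprints a memory dip (MD) in the conductance. Once the gate voltage is moved, the MD fades as $\ln(1+t_{build}/t)$. This law follows from a flat distribution of the logarithms of the relaxation times [2, 3], and it contains no material time scale. Thermal activation is therefore studied by building the MD at one temperature and erasing it at another. Such experiments revealed activation in a-Nb$_x$Si$_{1-x}$ [4] and in granular Al [5].

Grenet and Delahaye [6] recently extended them to a-InO$_x$ and to higher temperatures, with three findings that concern us here.

- For nearby building and erasure temperatures, $E_a$ grows as $T^{1.8}$ in a-InO$_x$ and nearly as $T^2$ in granular Al. It reaches about 2000 K near 40 K.
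- $E_a$ depends much more on the erasure temperature than on the building temperature. They tentatively proposed $E_a\propto T_{build}^{\alpha}T_{erase}^{\beta}$, with $\alpha<\beta$ and $\alpha+\beta\approx2$.
- A 20 minute excursion from 36 K to 40 K halves the MD.

Their model, in which each rate is the product of a tunneling factor and an Arrhenius factor [5, 6], did not reproduce the quadratic law. We know of no later explanation.

In this paper we derive all three features from one model, whose ingredients are classical. The sweeping of a barrier distribution by a threshold $T\ln(t/\tau_0)$ is familiar from magnetic viscosity and $1/f$ noise [7]. Tunneling and activated relaxation coexist in structural glasses [8]. The cooling protocol is known to affect aging in spin glasses [9]. What is new is the solution of the two-temperature experiment for such a system, and the finding that it yields the anomalous law.

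Section 2 defines and solves the model. Section 3 derives the activation law and compares it with the data. Section 4 discusses the roles of the two temperatures, the remaining discrepancies and possible tests. We report no new measurement or simulation. All theoretical numbers come from closed formulas, and the experimental ones are those quoted in the text and captions of [5, 6].

## 2) Theoretical methods

### 2-1) *Slow modes and relaxation channels.*

We set $k_B=1$, write $T_b,T_e,t_b$ for $T_{build},T_{erase},t_{build}$, and let $\Delta T=T_b-T_e$.

As in [2, 3, 5], the MD is carried by independent modes. The polarization $m$ of a mode relaxes at a rate $\Gamma(T)$, towards 1 under the building gate voltage and towards 0 otherwise. The MD amplitude $A$ is the mean of $m$ times a common factor. This factor may depend arbitrarily on $T_b$ and $T_e$. It does not affect erasure times, and we omit it.

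Following [5], each mode has a tunneling exponent $\xi$ and a barrier $E$, independently and uniformly distributed on $[0,\xi_{max}]$ and $[0,E_{max}]$. Our one change is that a mode may pass either through its barrier or over it, so the two rates add:

$$\Gamma(T)=\nu\left(e^{-\xi}+e^{-E/T}\right). \tag{1}$$

We take $\nu=10^{13}\ \mathrm{s^{-1}}$. The distributions are broad, meaning $\xi_{max}\gg L$ and $E_{max}\gg TL$, where

$$L=\ln(\nu t_b)+\gamma$$

and $\gamma$ is Euler's constant. The cutoffs will then enter only through

$$T_*=E_{max}/\xi_{max}.$$

### 2-2) *Basic temperature-gate voltage protocol.*

The MD is built at $T_b$ during $-t_b<t<0$. At $t=0$ the gate voltage is moved, and the sample is cooled to $T_e$ in a time $t_c$. This is the order used in [4, 5]. We assume it also for [6], which does not specify the gate voltage during cooling.

For any temperature history, a mode has at $t>0$ the polarization

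$$m(t)=\exp\Big(-\int_0^t\Gamma\,ds\Big)-\exp\Big(-\int_{-t_b}^t\Gamma\,ds\Big). \tag{2}$$

By (1), each exponential is the product of a function of $\xi$ and a function of $E$, so its average factorizes. We use

$$\mathrm{Ein}(z)=\int_0^\infty\big(1-e^{-ze^{-x}}\big)dx=\ln z+\gamma+O(e^{-z}/z)\qquad(z\gg1)$$

and define

$$F(t_0,t)=\int_0^\infty dE\left[1-\exp\Big(-\nu\int_{t_0}^te^{-E/T(s)}ds\Big)\right].$$

Up to exponentially small contributions from the upper cutoffs,

$$\Big\langle e^{-\int_{t_0}^t\Gamma ds}\Big\rangle=\left[1-\frac{\mathrm{Ein}\big(\nu(t-t_0)\big)}{\xi_{max}}\right]\left[1-\frac{F(t_0,t)}{E_{max}}\right].$$

Insert this in (2) and multiply by $E_{max}$. The cross terms are of relative order $L/\xi_{max}$ and $TL/E_{max}$, and vanish for broad distributions. For $\nu t\gg1$ we obtain

$$A(t)=T_*\ln\Big(1+\frac{t_b}{t}\Big)+F(-t_b,t)-F(0,t). \tag{3}$$

The first term comes from modes that relax by tunneling, and the rest from activated modes. Two separate populations, flat in $\xi$ and flat in $E$, also give (3), with $T_*$ the ratio of their densities.

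At constant temperature $F(t_0,t)=T\,\mathrm{Ein}(\nu(t-t_0))$, so that

$$A(t)=(T_*+T)\ln(1+t_b/t). \tag{4}$$

The observed isothermal law thus holds at every temperature. A fraction $T/(T_*+T)$ of its slope is due to activated modes, but an isothermal curve cannot show this.

As in [6], the erasure time $t_e$ is found by extrapolating $A$ to zero, linearly in $\ln t$. For the tangent taken at time $t$,

$$\Lambda\equiv\ln\frac{t_e}{t_b}=\frac{A}{-dA/d\ln t}-\ln\frac{t_b}{t},\qquad E_a=\frac{T_bT_e}{\Delta T}\,\Lambda. \tag{5}$$

We use the early part of the curve and drop terms of order $t/t_b$, so that (4) gives $t_e=t_b$.

## 3) Results:

### 3-1) *Quadratic activation energy after an instantaneous quench.*

Let $t_c=0$ and $T_b>T_e$. Then $F(0,t)=T_e[L-\ln(t_b/t)]$. Since $F$ increases with the temperature at every instant,

$$T_bL\le F(-t_b,t)\le T_b\big[L+\ln(1+t/t_b)\big].$$

Equation (3) becomes

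$$A(t)=(T_*+T_e)\ln\frac{t_b}{t}+L\,\Delta T+O(t/t_b),$$

and (5) gives

$$\boxed{\ \Lambda=\frac{L\,\Delta T}{T_*+T_e},\qquad E_a=\frac{L\,T_bT_e}{T_*+T_e}\ } \tag{6}$$

For $T_e\ll T_*$ this is the anomalous law, $E_a=(L/T_*)T^2$. In this regime $t_e/t_b$ depends on $\Delta T$ alone, as noticed in [6].

The two powers of $T$ have distinct origins. The activated modes that relax on laboratory times have barriers close to $LT$, and their share of the response is $T/T_*$. The measured $E_a$ is the product of the two. Every barrier is independent of temperature.

The product form $\Gamma=\nu e^{-\xi-E/T}$ lacks this mechanism. Integrating (2) over a broad flat distribution of $\xi$ gives

$$A=\Big\langle\ln\big[1+(t_b/t)\,e^{E\Delta T/T_bT_e}\big]\Big\rangle .$$

The early-time extrapolation is then $E_a=\langle E\rangle$, for any distribution of $E$ independent of $\xi$.

### 3-2) *An upper bound for any distribution of barriers.*

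Equation (6) becomes linear in $T$ above $T_*$. No other choice of barriers can prolong the quadratic law indefinitely.

Suppose each mode has a rate $\Gamma(T)=\int e^{-E/T}d\mu(E)$, where $\mu$ is a positive measure on $E\ge0$, of total weight at most $\nu$, which may differ from mode to mode. This covers sums and products of tunneling and Arrhenius factors, with arbitrary correlations. Suppose also that $x=\ln[\nu/\Gamma(T_e)]$ has a flat density $\rho$ over the rates involved, which is what the isothermal law expresses. Then, for an instantaneous quench,

$$E_a\le L\,T_b. \tag{7}$$

To prove it, set $\kappa=T_e/T_b<1$ and write $\Gamma_b,\Gamma_e$ for the two rates of a mode. Since $e^{-E/T_b}=(e^{-E/T_e})^\kappa$, Jensen's inequality gives $\Gamma_e\le\Gamma_b\le\nu e^{-\kappa x}$. Write (2) as

$$m=\big(1-e^{-\Gamma_et_b}\big)e^{-\Gamma_et}+\big(e^{-\Gamma_et_b}-e^{-\Gamma_bt_b}\big)e^{-\Gamma_et}.$$

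Summed over modes, the first term is $\rho\ln(1+t_b/t)$. The second involves only modes with $\Gamma_e\lesssim1/t_b$. For $t\ll t_b$ its sum is therefore a constant, equal to $\rho\Lambda$ by (5). Hence

$$\Lambda\le\int_0^\infty\Big[e^{-\nu t_be^{-x}}-e^{-\nu t_be^{-\kappa x}}\Big]dx=\Big(\frac1\kappa-1\Big)L,$$

which is (7). Equation (6) with $T_*=0$ shows that the bound is attained.

For $T_b=40$ K and $t_b$ up to 14 hours, the bound is at most 1650 K. Raising it to 2000 K would require $\nu\approx6\times10^{16}\ \mathrm{s^{-1}}$. The largest a-InO$_x$ value of [6] exceeds the bound by about 20%, and the data show no sign of bending towards it. This leads us to examine the assumption $t_c=0$.

### 3-3) *Effect of the cooling time.*

Cooling takes one or two minutes in [6]. This is short compared with $t_b$, yet it cannot be neglected. A few seconds spent near $T_b$ can erase more activated modes than hours at $T_e$.

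Let $1/T$ vary linearly in time during the cooling. For $t>t_c$,

$$\int_0^te^{-E/T(s)}ds=\theta\,e^{-E/T_b},\qquad\theta=t_c\,\frac{1-e^{-D}}{D}+(t-t_c)\,e^{-D}, \tag{8}$$

where $D=x\,\Delta T/T_e$, and now $x=E/T_b$. The quantity $\theta$ is the time at $T_b$ that would erase as much as the actual history. Equation (3) reads

$$A=T_*\ln\Big(1+\frac{t_b}{t}\Big)+T_b\int_0^\infty dx\,\big(1-e^{-\nu t_be^{-x}}\big)\,e^{-\nu\theta e^{-x}}. \tag{9}$$

Equation (9) is exact for the broad-distribution model. To evaluate it we make one controlled approximation. The factor $\exp(-\nu\theta e^{-x})$ is a step of unit width in $x$, and the variation of $\theta$ with $x$ matters only there. Let $x_1$ solve $\nu\theta e^{-x}=1$, and let $\eta=-\partial\ln\theta/\partial x$ at that point. Linearizing $\ln\theta$ gives

$$\frac{F(0,t)}{T_b}\simeq x_1+\frac{\gamma}{1+\eta}\equiv\lambda,\qquad\text{equivalently}\qquad\lambda=\ln[\nu\theta(\lambda)]+\gamma .$$

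We may therefore evaluate $\theta$ at $x=\lambda$, which gives

$$A\simeq T_*\ln\Big(1+\frac{t_b}{t}\Big)+T_b\ln\Big(1+\frac{t_b}{\theta}\Big),\qquad D=\lambda\frac{\Delta T}{T_e}. \tag{10}$$

Holding $\lambda$ fixed when differentiating changes the slope of the second term by a relative amount $\eta$. For the times used in the tables below, $\eta<0.06$. Moreover $\lambda$ lies between 33 and 35 whenever $e^{-D}$ matters, and otherwise enters only through a logarithm. We set $\lambda=34$.

Applying (5) to (10), with $w=\partial\ln\theta/\partial\ln t=te^{-D}/\theta$, gives the main result:

$$\boxed{\ E_a=\frac{T_b^2\,T_e}{\Delta T}\;\frac{\ln(t_b/\theta)-w\ln(t_b/t)}{T_*+w\,T_b}\ } \tag{11}$$

At a fixed ratio $T_b/T_e$, the quantities $D$, $\theta$ and $w$ are constants, so

$$E_a\propto\frac{T^2}{T_*+wT_b}.$$

The cooling time thus moves the end of the quadratic regime from $T_*$ up to $T_*/w$. The activated modes that would have relaxed in the observation window were erased during the cooling. Those that remain add to the height of the curve but little to its slope, which lengthens the extrapolated time. This is also how the measured $E_a$ can exceed (7).

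### 3-4) *Comparison with the a-InO$_x$ measurements.*

We take $t_b=1.2\times10^4$ s and $t_c=90$ s, both typical of [6], and choose $T_*=20$ K to match the magnitude of $E_a$. The extrapolation window is not given in the text of [6], so we choose the tangent at $t=600$ s.

Table 1 lists the ten temperature couples of Figure 5 of [6]. We represent the data by $370\ \mathrm K\times(T_{av}/15\ \mathrm K)^{1.8}$, with $T_{av}=(T_b+T_e)/2$. This line has the reported slope and passes through the value reported for (16 K, 14 K). It also agrees with the reported value near 40 K.

| $(T_b,T_e)$ (K) | $D$ | $\theta$ (s) | $w$ | $E_a$, Eq. (11) (K) | Experimental line (K) |
|---|---|---|---|---|---|
| (5, 4.2) | 6.48 | 14.7 | 0.06 | 42 | 44 |
| (7, 6) | 5.67 | 17.6 | 0.12 | 87 | 82 |
| (10, 9) | 3.78 | 34.9 | 0.39 | 175 | 163 |
| (14, 12) | 5.67 | 17.6 | 0.12 | 335 | 286 |
| (16, 14) | 4.86 | 22.3 | 0.21 | 435 | 370 |
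| (19, 17) | 4.00 | 31.4 | 0.35 | 564 | 514 |
| (22, 20) | 3.40 | 42.6 | 0.47 | 675 | 678 |
| (24, 22) | 3.09 | 51.0 | 0.54 | 744 | 799 |
| (30, 26) | 5.23 | 19.8 | 0.16 | 1390 | 1140 |
| (40, 36) | 3.78 | 34.9 | 0.39 | 1880 | 1970 |

*Table 1: effective activation energy for nearby building and erasure temperatures.*

The calculated values stay within 25% of the line while $E_a$ changes by a factor 45. Their logarithmic slope is 1.8.

The choice of $t$ acts as a second adjustable parameter, mainly at high temperature. Moving it from 200 s to 3000 s changes the first entry from 43 to 38 K and the last from 2900 to 1100 K. The slope between them goes from 2.0 to 1.6. A nearly quadratic law is therefore robust, while the precise exponent depends on the protocol.

The temperature excursion in Figure 3 of [6] provides a separate check, with no further parameter. An MD built for 825 min at 36 K is erased at 36 K, except for $t_x=20$ min at 40 K. We neglect the extra erasure during the ramps.

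The excursion erases barriers up to $E\simeq40\ \mathrm K\times[\ln(\nu t_x)+\gamma]\simeq1500$ K. For these it is equivalent to $t_x\exp[E(1/36-1/40)]\approx1300$ min at 36 K. The argument leading to (10) then gives, shortly after the excursion, an activated term

$$36\ \mathrm K\times\ln(1+825/1350)\approx36\ \mathrm K\times0.48 .$$

The tunneling term is unchanged. Relative to the isothermal curve (4),

$$\frac{A}{A_{iso}}\simeq\frac{20}{56}+\frac{36}{56}\times\frac{0.48}{\ln(1+t_b/t)}. \tag{12}$$

If the excursion begins 10 to 60 min after the gate change, it ends at $t=45$ to 95 min, and (12) equals 0.46 to 0.49. The reported reduction is a factor 2. The activated term then stays nearly constant for about a day, so the erasure slows down before rejoining the isothermal curve.

This check discriminates between mechanisms. If all modes shared $E_a=2000$ K, the excursion would be equivalent to about 5200 min at 36 K, and would reduce the MD by a factor 15 to 20. This excludes a common acceleration of all rates. In particular it excludes a uniform Berthelot law $\Gamma\propto e^{T/T_0}$ [10], which would otherwise be the obvious reading of $E_a\propto T^2$.

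## 4) Discussion:

We first consider the separate roles of the two temperatures. For large steps, such that $te^{-D}\ll t_c/D$, we have $w\to0$ and $\theta\to t_c/D$. With $M=\ln(Dt_b/t_c)$, equation (11) becomes

$$\frac{t_e}{t_b}=\Big(\frac{D\,t_b}{t_c}\Big)^{T_b/T_*},\qquad E_a=\frac{T_b^2\,T_e}{T_*\,\Delta T}\,M. \tag{13}$$

Since $\partial\ln D/\partial\ln T_b=-\partial\ln D/\partial\ln T_e=T_b/\Delta T$, the local exponents are

$$\beta=\frac{\partial\ln E_a}{\partial\ln T_e}=\frac{T_b}{\Delta T}\Big(1-\frac1M\Big),\qquad\alpha=\frac{\partial\ln E_a}{\partial\ln T_b}=2-\beta. \tag{14}$$

Thus $\alpha+\beta=2$, and $\alpha<\beta$ precisely when $T_b/T_e<M$. Here $M$ is between about 7 and 10, and the condition holds for all the large steps of [6]. This derives the relation conjectured there. It also shows that $\alpha$ and $\beta$ are not constants, but depend on $T_b/T_e$.

Table 2 gives the values for the couples of Figure 8 of [6], with the same parameters as before.

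| $T_b$ (K), at $T_e=4.2$ K | 5 | 6 | 8 | 10 | 12 | 14 |
|---|---|---|---|---|---|---|
| $E_a$ (K) | 42 | 32 | 29 | 32 | 35 | 39 |

| $T_e$ (K), at $T_b=14$ K | 4.2 | 4.6 | 6 | 8 | 10 | 12 |
|---|---|---|---|---|---|---|
| $E_a$ (K) | 39 | 44 | 64 | 106 | 184 | 335 |

*Table 2: equation (11) with one of the two temperatures held constant.*

At fixed $T_e$, $E_a$ has a broad minimum near $T_b=1.8\,T_e$. The values for $T_b=6$ and 8 K agree with the measured $32\pm4$ K [6]. The flatness of this minimum suggests why the experiments of [5], all erased at 4.2 K, looked like simple activation over a barrier of about 30 K.

The model also accounts for a puzzling observation of [5]. When $T_e$ was well above $T_b$, the normalized erasure curves coincided with the isothermal one. In (3), heating removes the activated term as soon as $T_e\ln\nu t>T_b\ln\nu t_b$. What remains is $T_*\ln(1+t_b/t)$, which has exactly the isothermal shape.

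Three discrepancies remain.

- For the granular Al couples of [6], the same parameters give a slope of about 1.7 up to 28 K, and only about 1.5 up to 60 K, where $E_a\approx2000$ K. The reported slope is close to 2. If the two hottest points stay well above (7) when extrapolated from late times, they require physics beyond independent modes with fixed barriers.
- The dependence on $T_e$ in Table 2 is steeper than the roughly linear one reported for a-InO$_x$, and closer in trend to that of granular Al. The longest reported erasure times, $10^5t_b$, also exceed our largest, about $10^3t_b$. This is a factor 1.6 in $\Lambda$.
- In granular Al, excursions from 4.2 K to 17 K remove much of the MD [5], whereas our model has only 17% of activated modes at 4.2 K.

The last point suggests that tunneling is not strictly athermal. A prefactor $b(T)$ in front of $e^{-\xi}$ preserves the factorization of section 2-2. It replaces $t_b/t$ in the first term of (3) by $\int_{-t_b}^0b\,ds\big/\int_0^tb\,ds$. For $b\propto T^n$ this adds less than $nT_b$ to the $E_a$ of (6), so the quadratic term survives. We have not fitted this refinement.

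The explanation can be tested with the existing apparatus.

1. By (13), $t_e\propto t_b^{\,1+T_b/T_*}\,t_c^{-T_b/T_*}$ for large steps. At $T_b=14$ K, a tenfold longer cooling should shorten $t_e$ about fivefold. Either exponent measures $T_*$ independently.
2. After a large step the MD should level off at a plateau, instead of reaching zero at the extrapolated time.
3. Near 40 K, the $E_a$ extracted from existing curves should fall towards the value (6), about 1000 K, as the extrapolation window is moved later or the cooling is made faster.

We finally comment on $T_*$. For a parabolic barrier of frequency $\omega$, the ratio $E/\xi=\hbar\omega/2\pi$ is the usual crossover temperature between tunneling and activation [11]. A value of 20 K would correspond to $\hbar\omega\approx11$ meV. In general, however, $T_*$ is only a ratio of densities of modes. The model does not decide whether these modes are electronic or atomic, and it does not predict why $T_*$ should be similar in different materials.

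## 5) Conclusion:

We have shown that an activation energy growing as $T^2$ follows from flat distributions of tunneling exponents and of fixed barriers, when the two channels act in parallel. One power of $T$ comes from the height of the barriers that relax on laboratory times, and the other from their share of the response. The finite cooling time extends the law to higher temperatures and gives $\alpha+\beta=2$ with $\alpha<\beta$.

One material parameter, with representative protocol times, accounts for the a-InO$_x$ law between 4 and 40 K, the apparent 30 K barrier at 4.2 K and the halving of the MD by a temperature excursion. The agreement is only partial for granular Al and for the largest temperature steps. Measuring the erasure time as a function of the cooling time would test the mechanism directly.

## References

[1] J. H. Davies, P. A. Lee and T. M. Rice, Phys. Rev. Lett. **49**, 758 (1982). For a review see A. Amir, Y. Oreg and Y. Imry, arXiv:1010.5767.

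[2] T. Grenet, J. Delahaye, M. Sabra and F. Gay, Eur. Phys. J. B **56**, 183 (2007).

[3] A. Amir, Y. Oreg and Y. Imry, Phys. Rev. Lett. **103**, 126403 (2009).

[4] J. Delahaye, T. Grenet, C. A. Marrache-Kikuchi, V. Humbert, L. Bergé and L. Dumoulin, *Electron glass effects in amorphous NbSi films*, arXiv:2001.01437. See also arXiv:1406.7310.

[5] T. Grenet and J. Delahaye, *Evidence for thermal activation in the glassy dynamics of insulating granular aluminum conductance*, arXiv:1710.10939.

[6] T. Grenet and J. Delahaye, *Anomalous thermal activation of the electron glass dynamics in a-InO$_x$ and granular aluminum*, arXiv preprint (July 2025).

[7] R. Street and J. C. Woolley, Proc. Phys. Soc. A **62**, 562 (1949); P. Dutta and P. M. Horn, Rev. Mod. Phys. **53**, 497 (1981).

[8] D. Tielbürger, R. Merz, R. Ehrenfels and S. Hunklinger, Phys. Rev. B **45**, 2750 (1992).

[9] G. F. Rodriguez, G. G. Kenning and R. Orbach, Phys. Rev. Lett. **91**, 037203 (2003).

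[10] R. H. Tredgold, Proc. Phys. Soc. **80**, 807 (1962); C. M. Hurd, J. Phys. C **18**, 6487 (1985).

[11] I. Affleck, Phys. Rev. Lett. **46**, 388 (1981).
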